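\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cobham's theorem for arbitrary numeration systems on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Automatic sequences; automatic presentations; Pisot numeration; Cobham's theorem}
\subjclass[2020]{11B85, 11A63, 03D05, 68Q45}

\begin{document}

\begin{abstract}
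Bustos-Gajardo, Fokkink and Yassawi proved Cobham's theorem for two Gaussian bases, one of which is not a root of an integer. We remove the assumption that the expansions come from bases, and require only that a finite automaton can check addition. We show that every such numeration system for $\Z^d$ is equivalent to a positional one, whose base is a real matrix of Pisot type, unique up to taking powers. For $d\geq2$, we then determine exactly when two systems, one of which is irreducible, share an automatic configuration that is not eventually periodic. Besides equivalent systems there are just two families of exceptions, and in one of them the growth rates can be multiplicatively independent. In particular, if $\beta\in\Z[\ii]$ is not a root of an integer, then a single $\beta$-automatic configuration that is not eventually periodic singles out base $\beta$ among all numeration systems for $\Z[\ii]$.
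\end{abstract}

\maketitle

\section{Introduction}

A $k$-automatic sequence is one whose $n$-th term can be read off from the base-$k$ digits of $n$ by a finite automaton. By Cobham's theorem \cite{Cobham}, such a sequence remembers its base: unless it is eventually periodic, it is $\ell$-automatic only when $k$ and $\ell$ have a common power. Semenov \cite{Semenov} found the analogue for $\N^d$, B\`es \cite{Bes} the analogue for Pisot numerations, and Durand \cite{Durand} the analogue for substitutions.

Lattices that carry more interesting bases than scalars have been treated only recently. Settling a conjecture of Hansel and Safer \cite{HS}, Bustos-Gajardo, Fokkink and Yassawi \cite{BFY} showed that a configuration on $\Z[\ii]$ which is automatic in two multiplicatively independent bases is eventually periodic, provided that one base is not a root of an integer. Chiera and Safer extended this to orders in number fields \cite{CS1}. Burnett \cite{Burnett} treated commuting similarities of a lattice, and Chiera and Safer \cite{CS2} treated arbitrary similarities. In all of these results the two bases are endomorphisms of the lattice, and they either commute or are both similarities.

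In this paper we do not assume that there is a base. A \emph{numeration system} for $\Z^d$ is a bijection between $\Z^d$ and a regular language, under which the relation $x+y=z$ is recognised by a finite automaton reading the three expansions in parallel. In logic this is called an automatic presentation of $(\Z^d,+)$. Following B\'ar\'any \cite{Barany}, two systems are \emph{equivalent} if they have the same automatic relations. Such systems can be far from the usual ones: Nies and Semukhin \cite{NS} found one for $\Z^2$ in which no nonzero cyclic subgroup is automatic.

Our first result describes them all. Let $M$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than one, and let $H$ be the additive group generated by the rows of $I,M,M^2,\dots$. We call $M$ a \emph{Pisot matrix} if $H$ is finitely generated, and if the eigenvalues of the endomorphism $h\mapsto hM$ of $H$, counted with multiplicity, are those of $M$ together with numbers of modulus less than one. For $d=1$ this says that $|M|$ is a Pisot number. Every expanding integer matrix is Pisot. In Section~\ref{sec:prelim} we attach a positional numeration system $\cN_M$ to each Pisot matrix; for an integer matrix it is the usual numeration in base $M$.

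\begin{theorem}\label{thm:class}
Every numeration system for $\Z^d$ is equivalent to $\cN_M$ for some Pisot matrix $M$. The systems $\cN_M$ and $\cN_{M'}$ are equivalent if and only if $M^k=M'^{k'}$ for some $k,k'\geq1$.
\end{theorem}

We call $M$ a \emph{base} of the system, and $|\det M|$ its \emph{growth rate}. A system is \emph{irreducible} if no infinite automatic subset of $\Z^d$ stays within bounded distance of a hyperplane. A Gaussian base gives an irreducible system exactly when it is not a root of an integer, so this is the hypothesis of \cite{BFY}. We write $\Theta(M)$ for the $\Q$-span of $H$, and we call $M$ \emph{Sturmian} if $H$ has rank $d+1$ and $HM=H$. A \emph{configuration} is a map from $\Z^d$ to a finite set. It is \emph{eventually periodic} if it agrees, outside a finite set, with a configuration that is invariant under a subgroup of finite index. Our main result is the following.

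\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $\cN$ and $\cN'$ be numeration systems for $\Z^d$ with bases $M$ and $M'$. Suppose that $\cN$ is irreducible. Then the configurations that are automatic in both systems are exactly the eventually periodic ones, unless one of the following holds:
\begin{enumerate}
\item $M^k=M'^{k'}$ for some $k,k'\geq1$;
\item $M$ and $M'$ are rational, and there are $k,k'\geq 1$ such that $M^{kn}\Z^d=M'^{k'n}\Z^d$ for all $n\geq0$;
\item $M$ and $M'$ are Sturmian, and $\Theta(M)=\Theta(M')$.
\end{enumerate}
In each of these three cases, some set is automatic in both systems without being eventually periodic.
\end{theorem}

Nothing is assumed about $\cN'$, and the two bases need not commute. Exception (2) was found for number fields in \cite{CS1}. Exception (3) does not occur for integer matrices. It shows that multiplicative independence of the growth rates does not suffice for Cobham's conclusion, even when both systems are irreducible; see Remark~\ref{rem:sturm}. For integer matrices, Theorem~\ref{thm:main} answers \cite[Question 10.4]{CS1} when one of the two systems is irreducible (Corollary~\ref{cor:matrix}). For a Gaussian base that is not a root of an integer only case (1) survives, so that the second base in the theorem of \cite{BFY} can be replaced by any numeration system whatsoever (Corollary~\ref{cor:gauss}).

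The proof in \cite{BFY} follows Krebs \cite{Krebs} and uses powers of the two bases that are close to each other. Such powers need not exist here, and we argue differently. Section~\ref{sec:prelim} contains the background on automata and Pisot matrices. In Section~\ref{sec:base} we prove Theorem~\ref{thm:class}. In Section~\ref{sec:synd} we show that a set which is automatic in two inequivalent systems, one of them irreducible, is finite or syndetic. This is the step for which Hansel and Safer needed the four exponentials conjecture; where they use a dense set of ratios, we need only an arc. In Section~\ref{sec:almost} we deduce that a common automatic configuration has many almost periods. Comparing these in the two systems, in Section~\ref{sec:main}, gives the main theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ denotes a constant that may change from line to line, and $\be_i$ are standard basis vectors. We fix a translation invariant, finitely additive probability measure $\dens$, defined on all subsets of $\Z^d$. A subset of $\Z^d$ is \emph{syndetic} if it meets every translate of some finite set.

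\subsection{Finite automata and automaticity}

We write words as $w=w_0w_1\cdots$ and pad them on the right with blanks. The \emph{$n$-prefix} of $w$ is $w_{<n}=w_0\cdots w_{n-1}$ and its \emph{$n$-suffix} is $w_{\geq n}=w_nw_{n+1}\cdots$. Given a numeration system, we apply these terms to elements of $\Z^d$ through their expansions. A relation is \emph{automatic} if the corresponding tuples of expansions, read in parallel, are accepted by a finite automaton. We also allow arguments $n\in\N$, which are written in unary. A function is automatic if its graph is, and a configuration is automatic if its level sets are. Equivalence of systems refers to relations on $\Z^d$ only.

We use freely the fact that automatic relations are closed under first-order definitions and under the quantifier ``there are infinitely many'' \cite{BG}. Such definitions may refer to the letter in position $n$ and to the length-lexicographic order; ``least'' always refers to this order. In particular, eventually periodic configurations are automatic in every system. An automatic subset of $\N$ is eventually periodic.

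\begin{lemma}\label{lem:auto}
Let $f$ be an automatic function of a tuple $x$, and let $R(x,n)$ be an automatic relation.
\begin{enumerate}
\item The length of $f(x)$ exceeds the greatest length of a component of $x$ by at most a constant.
\item If the $n$-prefixes of the components of $x$ are prescribed, then the $n$-prefix of $f(x)$ takes at most $C$ values, where $C$ depends only on $f$. The same holds for $n$-suffixes.
\item The set of $n$-suffixes of the tuples $x$ that satisfy $R(x,n)$ is an eventually periodic function of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the pumping lemma. For (2), suppose that $(x,f(x))$ and $(x',f(x'))$ lead to the same state after $n$ letters. Then the prefix of the first, followed by the suffix of the second, is accepted. If $x$ and $x'$ have the same prefixes, this word must be $(x',f(x'))$, so $f(x)$ and $f(x')$ have the same prefix. Suffixes are treated in the same way. The set in (3) is determined by the set of states that can be reached by $n$ letters with $1^n$ on the last track, and this is eventually periodic in $n$.
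\end{proof}

\subsection{Pisot matrices}

Our condition on $M$ is a relative of the Pisot family condition for self-affine tilings \cite{LS}. It is convenient to put it in geometric form. Let $A$ be a nonsingular integer $r\times r$ matrix with no eigenvalue on the unit circle. Let $\R^r=E^+\oplus E^-$ be the splitting into expanding and contracting subspaces, and write $\eta=\eta^++\eta^-$ accordingly. Let $\pi$ be a rational $d\times r$ matrix that maps $E^+$ isomorphically onto $\R^d$, with inverse $S\colon\R^d\to E^+$. We call $(A,\pi)$ a \emph{model} for the matrix $M=\pi AS$. We have $AS=SM$ and
\begin{equation}\label{eq:shadow}
\pi A^n\eta=M^n\pi\eta^++\pi A^n\eta^-,
\end{equation}
where the last term tends to zero, uniformly for bounded $\eta^-$.

Every Pisot matrix has a model in which $\pi$ is an integer matrix. Indeed, let the rows of $S$ be a basis of $H$, and define $A$ and $\pi$ by $SM=AS$ and $I=\pi S$.

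\begin{lemma}\label{lem:model}
Let $(A,\pi)$ be a model for $M$, and let $k\geq1$.
\begin{enumerate}
\item An $A^k$-invariant rational subspace is zero if it meets $E^+$ trivially, and it is $\R^r$ if it contains $E^+$.
\item The matrix $M$ is Pisot, and $\varphi\mapsto\varphi S$ is an isomorphism from the space of rational row vectors onto $\Theta(M)$. The model is determined by $M$ up to a rational change of basis.
\end{enumerate}
\end{lemma}

\begin{proof}
On a nonzero invariant rational subspace or quotient, the determinant of $A^k$ is a nonzero integer, so there is an expanding eigenvalue. This gives (1). It follows that no nonzero rational form vanishes on $E^+$, and that $\bigcap_j\ker\pi A^j=0$. Thus $\varphi\mapsto\varphi S$ is injective and the rows of the matrices $\pi A^j$ span $\Q^r$. These rows have bounded denominators, and they are sent to the rows of $\pi A^jS=M^j$. The map $\varphi\mapsto\varphi S$ carries the action of $A$ to that of $M$, and the rows of $\pi$ to those of $I$. This gives (2).
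\end{proof}

In particular $M$ is rational if and only if $r=d$, and it is Sturmian if and only if $r=d+1$ and $\det A=\pm1$.

A \emph{digit set} is a finite set $D\subset\Q^r$ that contains $0$. For $w\in D^*$ we put $[w]=\sum_jA^jw_j$, and we call $\pi[w]$ the \emph{value} of $w$; blanks are read as $0$. The vectors $[w]$ lie in a lattice $q^{-1}\Z^r$, and
\begin{equation}\label{eq:bounded}
[w]^-\quad\text{and}\quad A^{-|w|}[w]^+\quad\text{are bounded for }w\in D^*.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $\rho>0$.
\begin{enumerate}
\item There is a digit set $D\subset\Z^r$ such that, for $n\geq1$, every $\eta\in\Z^r$ with $\|\eta^-\|\leq\rho$ and $\|A^{-n}\eta^+\|\leq\rho$ equals $[w]$ for some $w\in D^n$.
\item There is a digit set $D\subset\Q^r$ such that, for $n\geq1$, every $z\in\Z^d$ with $\|M^{-n}z\|\leq\rho$ is the value of some $w\in D^n$.
\end{enumerate}
\end{lemma}

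\begin{proof}
For (1), put $\eta_0=\eta$ and $\eta_n=0$, and for $0<j<n$ let $\eta_j$ be an integer vector nearest to $A^{-j}\eta^+$. The digits $w_j=\eta_j-A\eta_{j+1}$ are bounded. For (2), choose $q$ with $\Z^d\subset\pi(q^{-1}\Z^r)$. Since $\ker\pi$ is rational, $z$ has a preimage in $q^{-1}\Z^r$ at bounded distance from $Sz$. Now apply (1) to $q$ times this preimage.
\end{proof}

\subsection{The numeration system of a Pisot matrix}

The following is Frougny's normalisation argument \cite{Frougny}. Suppose that $w\in D^*$ has value zero. As $\ker\pi\cap E^+=0$, the vector $[w]$ is bounded by \eqref{eq:bounded}. The carries
\[
[w_{\geq n}]=A^{-n}([w]-[w_{<n}])
\]
then have bounded components in both $E^-$ and $E^+$, so they lie in a finite set. An automaton that stores the carry therefore recognises the words of value zero. Applying this to larger digit sets, we see that $\pi[u]=\pi[v]$ and $\pi[u]+\pi[v]=\pi[w]$ are recognised by automata, for any digit sets. So is the condition $\pi[w]\in\Z^d$, which depends only on $[w]$ modulo a lattice $q\Z^r$.

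Take a digit set for which every element of $\Z^d$ is a value, and assign to $z$ the least word of value $z$. This defines the numeration system $\cN_M$. A relation is $\cN_M$-automatic if and only if an automaton recognises \emph{all} tuples of words whose values satisfy it, and this does not depend on the digit set or on the model.

We call a sequence of the form $x_j=\pi A^{pj}\eta+x_*$, with $p\geq1$, $\eta\in\Q^r$ and $x_*\in\Q^d$, \emph{geometric}. For words $u,y,v$ with $y$ nonempty, the values of $uy^jv$ form a geometric sequence. By the pumping lemma, every infinite automatic set of tuples therefore contains a sequence of distinct tuples whose components are geometric.

\begin{proposition}\label{prop:equiv}
\begin{enumerate}
\item $\cN_M$ and $\cN_{M'}$ are equivalent if and only if $M^k=M'^{k'}$ for some $k,k'\geq1$.
\item $\cN_M$ is irreducible if and only if the characteristic polynomial of $A^k$ is irreducible over $\Q$ for every $k\geq1$.
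\end{enumerate}
\end{proposition}

\begin{proof}
(1) The pair $(A^k,\pi)$ is a model for $M^k$, and grouping digits into blocks shows that $\cN_{M^k}$ is equivalent to $\cN_M$. Conversely, take $\pi$ integral. The matrices $\pi A^n$ form an infinite $\cN_M$-automatic subset of $(\Z^d)^r$. If it is $\cN_{M'}$-automatic, then pumping and \eqref{eq:shadow} give $k'\geq 1$ and distinct $n_j$ with $\pi A^{n_{j+1}}=M'^{k'}\pi A^{n_j}+O(1)$. Multiplying on the right by $SM^{-n_j}$, we find that $M^{n_{j+1}-n_j}\to M'^{k'}$. By taking determinants, $n_{j+1}-n_j$ is eventually a positive constant $k$, and $M^k=M'^{k'}$.

(2) Suppose that $A^k$ has a nonzero proper invariant rational subspace $U$, and let $0\neq\eta\in U$ be a sufficiently divisible integer vector. By Lemma~\ref{lem:model}(1) and \eqref{eq:shadow}, the points $\pi A^{kj}\eta$ form an infinite automatic set at bounded distance from the proper subspace $\pi(U\cap E^+)$. Suppose instead that no power of $A$ has such a subspace. An infinite automatic set contains a geometric sequence with $\eta\neq0$. The vectors $A^{pj}\eta$ span $\R^r$, so the vectors $M^{pj}\pi\eta^+$ span $\R^d$. On these, a nonzero linear form gives a nonzero linear recurrence sequence whose roots all have modulus greater than one. Such a sequence is unbounded.
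\end{proof}

\begin{lemma}\label{lem:limit}
Let $a$ be an $\cN_M$-automatic configuration and let $(x_j)$ be geometric. There is $h\geq1$ such that, on each residue class of $j$ modulo $h$, either $x_j\notin\Z^d$ for all large $j$, or $x_j\in\Z^d$ for all large $j$ and $a(x_j+\cdot\,)$ converges pointwise to an $\cN_M$-automatic configuration.
\end{lemma}

We call the configurations obtained in this way \emph{$M$-limits} of $a$.

\begin{proof}
Extend $a$ to $\Q^d$ by a new symbol. For a nonempty word $u$, let $\tilde u$ be obtained by adding a fixed rational preimage of $x_*$ to its first digit. For large $j$, the word $\tilde u\,0^{pj-|u|}\eta$ has value $x_j+\pi[u]$. Take an automaton that computes $a$ over the enlarged digit set, reading the most significant digit first. Its state after reading $\eta$ and then $m$ zeros is eventually periodic in $m$, say with period $h$. For large $j$ in a fixed class modulo $h$, the output is thus determined by $|u|$ modulo $h$ and by the action of $\tilde u$ on the states. An automaton can compute both from $u$.
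\end{proof}

\subsection{Addresses}\label{sec:address}

The following notation is used from Section~\ref{sec:synd} onwards. We take $\pi$ integral and put $\Delta=|\det M|$. We define $\cN_M$ using a symmetric digit set given by Lemma~\ref{lem:digits}(2) for $\rho=1$, and we let $B_n$ be the set of $z\in\Z^d$ whose expansion has length at most $n$. These sets are symmetric, and for $n\geq1$
\[
\{z\in\Z^d:\|M^{-n}z\|\leq1\}\subset B_n\subset\{z\in\Z^d:\|M^{-n}z\|\leq C\}.
\]
In particular $|B_n|\asymp\Delta^n$.

By Lemma~\ref{lem:digits}(1) there is a digit set $D_0\subset\Z^r$ such that, for each $z\in\Z^d$, some $w\in D_0^*$ satisfies $[w]=Sz+O(1)$. We fix such a word, padded with zeros, and call it the \emph{address} of $z$. We choose a constant $c\geq1$ so large that, for all $n\geq1$:
\begin{itemize}
\item $B_n+B_n\subset B_{n+c}$;
\item $z-\pi A^n[w_{\geq n}]\in B_{n+c}$ whenever $w$ is the address of $z$;
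\item $B_{n+c}$ contains a translate of $B_n$ which is disjoint from $B_n$, and whose distance from $B_n$ tends to infinity with $n$.
\end{itemize}
The corresponding objects for a second system carry primes.

\begin{lemma}\label{lem:states}
Let $a$ be $\cN_M$-automatic, let $D\subset\Z^r$ be a digit set, and let $e\geq0$. There is a finite automaton, reading words $v\in D^*$ from the most significant digit and ignoring leading zeros, whose state $s(v)$ determines $a(\pi A^n[v]+y)$ for all $n\geq1$ and $y\in B_{n+e}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:digits}(2), $y$ is the value of a word $u$ of length $n$ over a fixed digit set, and then $\pi A^n[v]+y$ is the value of $uv$. Take the minimal automaton that computes $a$ over the union of the two digit sets.
\end{proof}

\section{Generating a base}\label{sec:base}

In this section $\cN$ is an arbitrary numeration system for $\Z^d$, and we prove Theorem~\ref{thm:class}. We first find substitutes for the lattices $k^n\Z^d$ of the base-$k$ system. They give digits, the digits satisfy a linear recurrence, and this recurrence gives a model.

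Here $B_n$ denotes the set of $z$ such that both $z$ and $-z$ have expansions of length at most $n$. We consider only $n\geq n_0$, where $n_0\geq1$ is large enough for $B_{n_0}$ to contain $0$ and the $\be_i$. By Lemma~\ref{lem:auto}(1) there is $c\geq1$ with $B_n+B_n\subset B_{n+c}$. By repeated doubling, the expansion of $z$ has length $O(\log(2+\|z\|))$. The idea of treating the sets $B_n$ as approximate groups is taken from Tsankov \cite{Tsankov}.

Call a family $(P_n)$ of subsets of $\Z^d$ \emph{narrow} if the number of $n$-prefixes of elements of $P_n$ is bounded. By Lemma~\ref{lem:auto}(2), sums and differences of narrow families are narrow. For a narrow family and fixed $k$, the sets $P_n\cap B_{n+k}$ have bounded cardinality.

\begin{lemma}\label{lem:lattices}
There is a decreasing narrow family $(\Lambda_n)$ such that the relation $z\in\Lambda_n$ is automatic, $0\in\Lambda_n$, and $\Lambda_n+B_{n+c}=\Z^d$.
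\end{lemma}

\begin{proof}
Let $P_u$ be the set of elements with $n$-prefix $u$. For a suitable constant $k$, every $(n-k)$-prefix that occurs is the prefix of an element of $B_n$. Hence at most $C|B_n|$ of the sets $P_u$ are nonempty. By Lemma~\ref{lem:auto}(2), the elements of a translate $x+B_n$ have at most $C$ different $n$-suffixes, and so at least $|B_n|/C$ different $n$-prefixes. Thus every $x$ lies in at least $|B_n|/C$ of the sets $P_u+B_n$, and some $u$ satisfies $\dens(P_u+B_n)\geq C^{-2}$.

We now use Ruzsa's covering argument. Let $F$ be a maximal set for which the translates $P_u+B_n+f$, $f\in F$, are disjoint. Then $|F|\leq C^2$ and
\[
\Z^d=(P_u-P_u+F)+B_{n+c}.
\]
The elements of $P_u-P_u+F$ have a bounded number of $n$-prefixes. So there is a constant $K$ such that, for each $n$, some tuple $(z_1,\dots,z_K)$ with $z_1=0$ has the following property: every translate of $B_{n+c}$ contains an element that shares its $n$-prefix with some $z_i$. The least such tuple $(z_1(n),\dots,z_K(n))$ is an automatic function of $n$.

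Let $\Lambda_n$ be the set of elements that share their $n$-prefix with $z_i(m)$ for some $i$ and some $m\geq n$. All $m\geq n$ have the same $n$-prefix in unary, so this family is narrow by Lemma~\ref{lem:auto}(2). The other properties hold by construction.
\end{proof}

Let $h_n(z)=0$ if $z\in B_{n+c}$, and otherwise let $h_n(z)$ be the least element of $\Lambda_n\cap(z+B_{n+c})$. The sets
\[
G_n=(\Lambda_n+\Lambda_n-\Lambda_n-\Lambda_n)\cap B_{n+4c}
\]
have cardinality at most some constant $l$. List the elements of $G_n$ in increasing order as the columns of a $d\times l$ matrix $g_n$, filling up with zero columns. Both $h_n(z)$ and $g_n$ are automatic functions. The set $G_n$ contains all \emph{digits} $h_n(z)-h_{n+1}(z)$ and all \emph{carries} $h_n(x)+h_n(y)-h_n(x+y)$.

We now change the expansions. The new expansion of $z$ stores $z-h_{n_0}(z)$ in its first $n_0$ letters. Its letter in position $n\geq n_0$ is the least $i$ with $h_n(z)-h_{n+1}(z)=g_n\be_i$, and it stops after the last nonzero digit. This recoding is injective and automatic, so it changes no automatic relation, even with unary arguments. We keep $B_n$, $\Lambda_n$, $h_n$ and $g_n$ as they are, but from now on suffixes refer to the new expansions. The gain is that, for given $n$, the $n$-suffix of $z$ determines $h_n(z)$.

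\begin{lemma}\label{lem:recurrence}
There is an eventually periodic sequence of integer matrices $T_n$ such that $g_{n+1}=g_nT_n$.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the $n$-suffixes, with an edge between the suffixes of $x$ and $x+\be_i$ for all $x$ and $i$. It is connected. By Lemma~\ref{lem:auto}(3), only finitely many graphs arise as $n$ varies. The $n$-suffixes of elements of $B_{n+4c+1}$ have bounded length, so each of them is joined to the suffix of $0$ by a path of bounded length. Along an edge, $h_n$ changes by an element of $B_{n+3c}$. It follows that every element of $B_{n+4c+1}$ is a sum of at most $K$ elements of $B_{n+3c}$, with $K$ independent of $n$.

An element of $G_{n+1}$ lies in $B_{n+4c+1}$ and has the form $y-x$ with $x,y\in\Lambda_n+\Lambda_n$. Walk from $x$ to $y$ in at most $K$ steps from $B_{n+3c}$, and replace every intermediate point $z$ by $h_n(z)$. The new steps lie in $G_n$. Hence $g_{n+1}=g_nT$ for some $T$ in a fixed finite list of integer matrices. The first such $T$ is an automatic function of $n$, so it is eventually periodic.
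\end{proof}

\begin{lemma}\label{lem:linear}
There are a nonsingular integer $r\times r$ matrix $A$, a rational $d\times r$ matrix $\pi$, a linear map $S\colon\R^d\to\R^r$ with $\pi S=I$, and words $w(z)$ over a finite subset of $\Q^r$, such that, with $[w]=\sum_j A^jw_j$:
\begin{enumerate}
\item $\pi[w(z)]=z$, and $z\mapsto w(z)$ is a numeration system equivalent to $\cN$;
\item $[w(z)]-Sz$ is bounded;
\item $W=S(\R^d)$ is $A$-invariant and lies in no proper rational subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_{n,i}$ be the set of $n$-suffixes of the triples $(x,y,x+y)$ whose carry at level $n$ equals $g_n\be_i$. By Lemmas~\ref{lem:auto}(3) and~\ref{lem:recurrence}, the sets $R_{n,i}$ and the matrices $T_n$ have a common period $p$ for $n\geq n_1$. Put $\pi=g_{n_1}$ and $A=T_{n_1}\cdots T_{n_1+p-1}$. If the $(n_1+pj)$-suffix of $z$ is $i_0i_1\cdots$, put
\[
\sigma_j(z)=\sum_m T_{n_1}\cdots T_{n_1+m-1}\be_{i_m}\in\Z^l,
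\]
where blanks contribute zero. Then $g_{n_1+pj}=\pi A^j$ and
\begin{equation}\label{eq:sigma}
h_{n_1+pj}(z)=\pi A^j\sigma_j(z).
\end{equation}
The vector $\sigma_j(z)-A\sigma_{j+1}(z)$ is determined by a block of $p$ letters of $z$. The set $Y=\sigma_j(\Z^d)$ does not depend on $j$, by periodicity of the $R_{n,i}$.

Increase $n_1$ by $pl$, so that $\pi$ becomes $\pi A^l$ and vanishes on the generalised kernel of $A$. Then pass to the quotient of $\Q^l$ by $\bigcap_j\ker\pi A^j$, with the image of $\Z^l$ as its lattice. On the quotient $A$ is nonsingular, \eqref{eq:sigma} still holds, and only the zero vector is killed by every $\pi A^j$.

The $n_1$-suffix of a triple $(x,y,x+y)$ lies in some $R_{n_1,i}$, and hence in $R_{n_1+pj,i}$ for all $j$. By \eqref{eq:sigma}, every $\pi A^j$ kills $\sigma_0(x)+\sigma_0(y)-\sigma_0(x+y)-\be_i$, so this vector is zero. Thus $\sigma_0$ is additive up to a bounded error. Therefore $Sz=\lim_n2^{-n}\sigma_0(2^nz)$ exists and is additive, and $\sigma_0-S$ is bounded. We extend $S$ linearly to $\R^d$. Since $z-\pi\sigma_0(z)$ is bounded, $\pi S=I$. The set $Y$ is at finite Hausdorff distance from $W=S(\R^d)$, and also from $AY$, because $\sigma_0-A\sigma_1$ is bounded. Hence $AW=W$.

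Let $V$ be the smallest rational subspace that contains $W$. It is $A$-invariant. Let $P$ be a rational projection onto $V$. The vectors $(I-P)\sigma_j(z)$ are bounded and lie in a lattice, so they take finitely many values. They are therefore determined by $\sigma_j(z)$ modulo a large integer, which an automaton can compute from the suffix. It follows that
\[
w_j(z)=P\sigma_j(z)-AP\sigma_{j+1}(z)\in V
\]
takes finitely many values and is an automatic function of $z$ and the position $n_1+pj$. Likewise, $z-\pi P\sigma_0(z)$ takes finitely many values and is an automatic function of $z$. Since $\pi(V)=\R^d$, we can add a rational preimage of it in $V$ to $w_0(z)$.

Let $w(z)$ be the resulting word, without its final zeros. Then $\pi[w(z)]=z$, and (2) holds. Writing $w_j(z)$ in position $n_1+pj$ is an injective automatic recoding, and deleting the unused positions does not affect which relations on $\Z^d$ are automatic. This gives (1). Restricting $A$ and $\pi$ to $V$ gives (3).
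\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:equiv}(1) and Lemma~\ref{lem:model}, it is enough to show that the pair $(A,\pi)$ of Lemma~\ref{lem:linear} is a model. Equality of values is then recognised by an automaton, so that $z\mapsto w(z)$ is equivalent to $\cN_M$.

Suppose that $A$ has an eigenvalue $\zeta$ with $|\zeta|\geq1$ on $\R^r/W$. Take a complex linear form $\varphi\neq0$ with $\varphi A=\zeta\varphi$ and $\varphi(W)=0$. Then $\varphi[w]$ is bounded on the regular language $L=\{w(z):z\in\Z^d\}$. Fix an automaton for $L$ in which every state lies on an accepting path.

Let $v$ and $v'$ label two paths with the same length and the same endpoints, inside one strongly connected component, and put $\varepsilon=\varphi([v]-[v'])$. Complete them by the same word to loops, of length $m$ say. Consider accepted words that consist of a fixed word $u$, then $n$ of these loops, and then a fixed ending. Exchanging one loop for the other at the places $j\in J$ changes $\varphi[w]$ by
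\[
\pm\,\varepsilon\,\zeta^{|u|}\sum_{j\in J}\zeta^{mj}.
\]
We can choose $J$ with $|J|\geq n/4$ and with all the $\zeta^{mj}$, $j\in J$, in one quadrant. These sums are unbounded as $n\to\infty$, so $\varepsilon=0$.

The vectors $[v]-[v']$ therefore generate a \emph{proper} $A$-invariant rational subspace $U$. Modulo $U$, the vector $[w]$ of a word $w\in L$ is determined by its length, its final state, the transitions by which its path changes component, and the times at which they occur. So the words of $L$ of length at most $n$ give polynomially many classes modulo $U$. On the other hand, $Sz\notin U$ for some $z\in\Z^d$, by Lemma~\ref{lem:linear}(3). The words $w(kz)$ with $1\leq k\leq2^n$ have length $O(n)$ and give at least $2^n/C$ classes, by Lemma~\ref{lem:linear}(2). This is a contradiction.

Thus all eigenvalues of $A$ on $\R^r/W$ have modulus less than one, and $W$ contains the expanding subspace $E^+$ of $A$. In the invariant complement of $E^+$, the component of $[w(z)]$ is bounded by a polynomial in $|w(z)|=O(\log(2+\|z\|))$. The component of the linear map $S$ must then vanish. Hence $W=E^+$, no eigenvalue has modulus one, and $(A,\pi)$ is a model.
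\end{proof}

\section{Syndeticity of common automatic sets}\label{sec:synd}

In this section $d\geq2$, the system $\cN_M$ is irreducible, and $M$ and $M'$ have no common power. These assumptions are unchanged when $M$ or $M'$ is replaced by a power. By Proposition~\ref{prop:equiv}(2), every power of $A$ has simple eigenvalues.

Lemma~\ref{lem:arc} shows that a geometric sequence of one system, rescaled by the base of the other, accumulates on an arc. Lemma~\ref{lem:dense} spreads this arc over a torus, in the manner of the theorems of Furstenberg \cite{Furstenberg} and Berend \cite{Berend} on closed invariant sets.

\begin{lemma}\label{lem:arc}
Let $u_i=\pi'A'^{pi}\eta+x_*$ be a geometric sequence for $M'$, with $\eta\neq0$. Then the set $L$ of limit points of the vectors $M^{-n}u_i$, as $n\to\infty$ with $i$ arbitrary, contains a nonconstant smooth arc.
\end{lemma}

\begin{proof}
We may assume that $p=1$. Then $u_i=M'^ix+O(1)$, where $x=\pi'\eta^+\neq0$. Let $(x_\lambda)$ be an eigenbasis of $M$, indexed by the eigenvalues, and write
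\[
M'^ix=\sum_{\lambda,\kappa}P_{\lambda,\kappa}(i)\,\kappa^i\,x_\lambda,
\]
where $\kappa$ runs over the eigenvalues of $M'$ and the $P_{\lambda,\kappa}$ are polynomials. Let $\vartheta$ be the maximum of $\log|\kappa|/\log|\lambda|$ over the pairs with $P_{\lambda,\kappa}\neq0$. Among the pairs that attain it, let $\tau$ be the maximum of $\deg P_{\lambda,\kappa}/\log|\lambda|$. Let $J$ be the set of pairs that attain both maxima, and let $c_{\lambda,\kappa}$ be the leading coefficient of $P_{\lambda,\kappa}$. If $i\to\infty$ and $\vartheta i+\tau\log i-n$ stays bounded, then
\begin{equation}\label{eq:leading}
M^{-n}u_i=\sum_{(\lambda,\kappa)\in J}c_{\lambda,\kappa}\,|\lambda|^{\tau\log i}\,\kappa^i\lambda^{-n}\,x_\lambda+o(1).
\end{equation}

Map $(i,n)\in\Z^2$ to $\vartheta i-n$, together with the arguments of the numbers $\kappa^i\lambda^{-n}$ for $(\lambda,\kappa)\in J$. Let $G$ be the closure of the image in $\R\times(\R/2\pi\Z)^J$. Since $|\kappa|=|\lambda|^\vartheta$ on $J$, the functions $\kappa^i\lambda^{-n}$ extend to continuous homomorphisms $\chi_{\lambda,\kappa}\colon G\to\C^\times$, and these separate the points of $G$. For fixed $\lambda$ they are distinct, and hence linearly independent. Put
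\[
F=\sum_Jc_{\lambda,\kappa}\,\chi_{\lambda,\kappa}\,x_\lambda .
\]
The quotient of $G$ by the image of $\{0\}\times\Z$ is a compact group, topologically generated by the image of $(1,0)$. So for each nonempty open subset of $G$, the set of $i\in\N$ for which some $(i,n)$ maps into it has bounded gaps.

Suppose that $\tau>0$. Fix $g\in G$ with $F(g)\neq0$, and let $t\in\R$. Take $m\to\infty$ with $(\lambda/|\lambda|)^m\to1$ for all $\lambda$. By the bounded gaps, we can choose pairs $(i,n')$ whose images tend to $g$ and for which $\tau\log i-m\to t$. Taking $n=n'+m$ in \eqref{eq:leading}, we see that $L$ contains $\sum_Jc_{\lambda,\kappa}\chi_{\lambda,\kappa}(g)|\lambda|^tx_\lambda$. This is a nonconstant function of $t$.

Suppose that $\tau=0$. Then $F(G)\subset L$, and we are done unless $F$ is invariant under the identity component of the Lie group $G$. In that case each $\chi_{\lambda,\kappa}$ is trivial on this component, by linear independence, so $G$ is discrete. The compact quotient above is then finite, and there are $k,k'\geq1$ with $\vartheta=k/k'$ and
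\begin{equation}\label{eq:relation}
\kappa^{k'}=\lambda^k\qquad\text{for all }(\lambda,\kappa)\in J.
\end{equation}
We show that $M^k=M'^{k'}$, contrary to our assumption.

By \eqref{eq:relation}, the irreducible characteristic polynomial of $A^k$ divides that of $A'^{k'}$. Both have exactly $d$ expanding roots, and any further factor would have one too. So the two polynomials are equal. In particular $M'$ has simple eigenvalues, and since $\eta$ is rational and nonzero, $x$ has a nonzero component $x'_\kappa$ in each eigenline of $M'$.

Let $\lambda_0$ be an eigenvalue of $M$ of greatest modulus, and let $\kappa_0$ be the eigenvalue of $M'$ with $\kappa_0^{k'}=\lambda_0^k$. The constants $P_{\lambda,\kappa_0}$ are the coordinates of $x'_{\kappa_0}$. If $P_{\lambda,\kappa_0}\neq0$, then $\log|\kappa_0|/\log|\lambda|\geq k/k'=\vartheta$, so $(\lambda,\kappa_0)\in J$. Then $\lambda^k=\lambda_0^k$ by \eqref{eq:relation}, and $\lambda=\lambda_0$. Thus $M^k$ and $M'^{k'}$ have the same eigenline for the eigenvalue $\gamma=\lambda_0^k$.

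Choose $\gamma$-eigenvectors $\xi$ of $A^k$ and $\xi'$ of $A'^{k'}$, with entries in $\Q(\gamma)$, scaled so that $\pi\xi=\pi'\xi'$. Applying the $d$ embeddings of $\Q(\gamma)$ that send $\gamma$ outside the unit circle, we obtain a common eigenbasis of $M^k$ and $M'^{k'}$, with the same eigenvalues.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\gamma$ is a nonconstant smooth arc in $E^+$, then $\bigcup_{n\geq0}A^n\gamma$ is dense in $\R^r/\Z^r$.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of this union. Write $\gamma=\sum_\lambda\gamma_\lambda\xi_\lambda$ in an eigenbasis of $A$. Let $\rho$ be the greatest $|\lambda|$ for which $\gamma_\lambda$ is not constant, and choose an interior parameter $t_0$ with $\xi=\sum_{|\lambda|=\rho}\gamma_\lambda'(t_0)\xi_\lambda\neq0$. Take $n\to\infty$ so that $(\lambda/\rho)^n\to1$ for these $\lambda$, and so that $A^n\gamma(t_0)$ converges in the torus. Then, for each $t\in\R$,
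\[
A^n\gamma(t_0+t\rho^{-n})-A^n\gamma(t_0)\longrightarrow t\xi .
\]
So $Y$ contains a line, and therefore a coset of a nontrivial subtorus. Let $\eta\neq0$ be an integer vector tangent to this subtorus. As $AY\subset Y$, the set $Y$ contains a coset of the circle with direction $A^n\eta$, for every $n$.

If $Y$ is not the whole torus, there is a real trigonometric polynomial with mean $1$ that is negative on $Y$. Averaging it over these cosets shows that, for each $n$, one of its finitely many nonzero frequencies $\varphi$ satisfies $\varphi A^n\eta=0$. By van der Waerden's theorem \cite{vdW}, one $\varphi$ serves for a progression $n,n+k,\dots,n+(r-1)k$. The corresponding vectors span $\R^r$, because $A^k$ has irreducible characteristic polynomial. Hence $\varphi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:synd}
A subset of $\Z^d$ that is automatic in both $\cN_M$ and $\cN_{M'}$ is finite or syndetic.
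\end{proposition}

\begin{proof}
Suppose that $Z$ is such a set, infinite and not syndetic. Apply Lemma~\ref{lem:states} to its characteristic function, with $D=D_0$ and $e=2c$, and consider the tiles $T(v,n)=\pi A^n[v]+B_{n+2c}$. The set of $n\geq1$ for which $T(v,n)$ misses $Z$ depends only on $s(v)$. It is automatic, and hence eventually periodic. We keep only the levels $n$ that are multiples of a suitable integer $p$; that is, we group digits into blocks and replace $M$ and $A$ by their $p$-th powers. Each state is then of one of two kinds: its tiles miss $Z$ at all levels $n\geq1$, or they meet $Z$ at all levels $n\geq1$. We call the states of the first kind \emph{void}. A state is \emph{mixed} if it is not void, but a void state can be reached from it.

For a state $s$, let $K_s\subset E^+$ be the compact set of sums $\sum_{j\geq1}A^{-j}y_j^+$, taken over the digit sequences $y_1,y_2,\dots$ that visit only mixed states when read from $s$.

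\begin{claim}
Each $K_s$ is nowhere dense in $E^+$.
\end{claim}

Let $\widehat Z$ be the set of limit points of $A^{-n}Sz$, with $z\in Z$ and $n\to\infty$. It is closed, and $A\widehat Z=\widehat Z$. If $s(v)$ is void, then $[v]^+\notin\widehat Z$. If not, then $\widehat Z$ has a point within bounded distance of $[v]^+$. If $s(v)$ is mixed, then some $s(uv)$ is void, and $A^{-|u|}[uv]^+$ is a point outside $\widehat Z$ within bounded distance of $[v]^+$. So for mixed $s(v)$, the point $[v]^+$ is within bounded distance of the boundary $\partial\widehat Z$. Now let $s=s(v)$, apply this to the words $y_m\cdots y_1v$, and multiply by $A^{-m}$. Letting $m\to\infty$, we find that $[v]^++K_s\subset\partial\widehat Z$. The boundary of a closed set is nowhere dense, so the claim is proved.

Let $Q$ be a cube centred at $0$, so large that $T(w_{\geq1},1)\subset z+Q$ whenever $w$ is the address of $z$. Let $X$ be the set of $z$ for which $z+Q$ misses $Z$, while one of the sets $z\pm\be_i+Q$ meets $Z$. Far from the origin there are translates of $Q$ that miss $Z$, and translates that meet $Z$. Since $d\geq2$, the complement of a cube in $\Z^d$ is connected, so $X$ is infinite. It is also $\cN_{M'}$-automatic, so it contains a nonconstant geometric sequence for $M'$. By Lemma~\ref{lem:arc}, the set $\widehat X$ of limit points of $A^{-n}Sz=SM^{-n}z$, with $z\in X$ and $n\to\infty$, contains a nonconstant smooth arc. As $A\widehat X=\widehat X$, Lemma~\ref{lem:dense} shows that $\widehat X$ is dense in $\R^r/\Z^r$.

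On the other hand, let $w$ be the address of a point $z\in X$. Then $s(w_{\geq1})$ is void, and $s(w_{\geq n})$ is mixed for all $n$ beyond a constant. Modulo $\Z^r$ we have, as $n\to\infty$,
\[
A^{-n}Sz\equiv-[w_{\geq n}]^-+\sum_{j=1}^nA^{-j}w_{n-j}^++o(1).
\]
So the image of $\widehat X$ in the torus lies in the image of $\bigcup_sK_s+K^-$, where $K^-$ is a closed ball in $E^-$. By the claim this is a compact nowhere dense set, which is a contradiction.
\end{proof}

\section{\texorpdfstring{Almost periodic patterns on $\Z^d$}{Almost periodic patterns}}\label{sec:almost}

For a configuration $a$ and $t\in\Z^d$, put
\[
Z_t=\{z\in\Z^d:a(z+t)\neq a(z)\},\qquad\delta(t)=\dens Z_t .
\]
Then $\delta(-t)=\delta(t)$ and $\delta(t+t')\leq\delta(t)+\delta(t')$. Throughout this section we make two assumptions:
\begin{itemize}
\item every subset of $\Z^d$ that is automatic in both $\cN_M$ and $\cN_{M'}$ is finite or syndetic;
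\item $a$ is automatic in both systems, and $Z_t$ is syndetic for every $t\neq0$.
\end{itemize}
They are symmetric in $M$ and $M'$, so each result below also holds with the two systems exchanged.

We first show that a large pattern nearly determines its position inside a tile. This is a weak form of the recognisability theorems of Moss\'e \cite{Mosse} and Solomyak \cite{Solomyak}. Recognisability is also used, in a different way, in \cite{CS1}.

\begin{lemma}\label{lem:recog}
There are a constant $e$ and sets $F_n\subset\Z^d$ of bounded cardinality with the following property. If $x$ and $x'$ have addresses $w$ and $w'$, and $a(x+\cdot\,)=a(x'+\cdot\,)$ on $B_{n+e}$, then
\[
x'-x\in\pi A^n\bigl([w'_{\geq n}]-[w_{\geq n}]\bigr)+F_n .
\]
In particular, if $\delta(t)<1/|B_{n+e}|$, then $t\in\pi A^n\eta+F_n$ for some $\eta\in\Z^r$ with $\|\eta^-\|\leq C$.
\end{lemma}

\begin{proof}
The least $m$ such that $Z_t$ meets every translate of $B_m$ is an automatic function of $t\neq0$. By Lemma~\ref{lem:auto}(1), there is $c_1\geq 0$ such that $Z_t$ meets every translate of $B_{n+c_1}$ whenever $0\neq t\in B_n$. Put $e=4c+c_1$.

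Write $x=\pi A^n[w_{\geq n}]+b$ and $x'=\pi A^n[w'_{\geq n}]+b'$, with $b,b'\in B_{n+c}$, and put $f=b'-b$. Let $P$ and $P'$ be the patterns of $a$ on $B_{n+e}$, centred at $\pi A^n[w_{\geq n}]$ and $\pi A^n[w'_{\geq n}]$. By Lemma~\ref{lem:states}, the number of possible pairs $(P,P')$ is bounded independently of $n$. By hypothesis, $P(y)=P'(y+f)$ for $y\in B_{n+e-c}$. If the same pair $(P,P')$ also occurs with the offset $\tilde f$, then $P'(y+f)=P'(y+\tilde f)$ for these $y$. So $Z_{\tilde f-f}$ misses a translate of $B_{n+3c+c_1}$, while $\tilde f-f\in B_{n+3c}$. Hence $\tilde f=f$, and $f$ takes boundedly many values.

If $\delta(t)<1/|B_{n+e}|$, then some $x$ lies outside $Z_t+B_{n+e}$, and we can take $x'=x+t$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Every $M$-limit of $a$ is also an $M'$-limit of $a$. Consequently, the set on which two $M$-limits differ is finite or syndetic.
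\end{lemma}

\begin{proof}
Let $\omega=\lim_ja(x_j+\cdot\,)$, where $x_j=\pi A^{pj}\eta+x_*\in\Z^d$. Fix $m\geq1$. Using addresses in the second system, write
\[
x_j=\pi'A'^m[v_j]+b_j,\qquad b_j\in B'_{m+c'} .
\]
For large $j$, the configurations $a(x_j+\cdot\,)$ all agree with $\omega$ on $B'_{m+e'}$. By Lemma~\ref{lem:recog} for $M'$, the vectors $b_j$ then take at most $C$ values, with $C$ independent of $m$. By van der Waerden's theorem there are such a large $j$, and a step $h\geq 1$ bounded independently of $m$, with $b_j=b_{j+h}=\dots=b_{j+rh}$. Call this vector $b$.

Let $\sum_iq_iX^i$ be the characteristic polynomial of $A^{ph}$, and put $q=\sum_iq_i\neq0$. Then $\sum_iq_ix_{j+ih}=qx_*$, so that
\[
x_*-b=\pi'A'^m\xi,\qquad\text{where }\xi=\frac1q\sum_iq_i[v_{j+ih}].
\]
The denominators of $\xi$ and the component $\xi^-$ are bounded independently of $m$. So is $\xi^+$, by \eqref{eq:shadow}, because $M'^{-m}(x_*-b)$ is bounded. Thus $\xi$ lies in a fixed finite set.

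Apply Lemma~\ref{lem:states} to the second system, with $e=2c'$, and choose one word for each state. Let $v$ be the chosen word with the same state as $v_j$, and put
\[
y_m=\pi'A'^m[v]+b=\pi'A'^m([v]-\xi)+x_* .
\]
Then $a(y_m+\cdot\,)=\omega$ on $B'_m$. The vector $[v]-\xi$ is the same for infinitely many $m$, so $\omega$ is an $M'$-limit. By Lemma~\ref{lem:limit}, $M$-limits are therefore automatic in both systems, and the second statement follows.
\end{proof}

The next lemma is a converse to the last statement of Lemma~\ref{lem:recog}. It produces the almost periods.

\begin{lemma}\label{lem:almost}
There is $q\geq1$ such that, for every $\rho>0$, we have $\delta(q\pi A^n\eta)=O(\Delta^{-n})$, uniformly for $\eta\in\Z^r$ with $\|\eta^-\|\leq\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:states} with $D=D_0$ and $e=0$. Let $u$ and $u'$ be words with the same state, and put $\xi=[u']-[u]$ and $t_n=\pi A^n\xi$. Then $Z_{t_n}$ misses $\pi A^n[u]+B_n$. The main step is to show that
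\begin{equation}\label{eq:sparse}
\delta(t_n)=O(\Delta^{-n}).
\end{equation}
Say that $z\in Z_{t_n}$ is \emph{$k$-exposed} if $z+B_{k+3c}$ contains a translate of $B_k$ that misses $Z_{t_n}$.

\begin{claim}
There is $K\geq2$ such that, if $K\leq k\leq n-K$ and $z\in Z_{t_n}$ is $k$-exposed, then
\[
Z_{t_n}\cap(z+B_{k+3c})\subset z+B_{k-1}.
\]
\end{claim}

Otherwise there is a sequence of counterexamples $(n,k,z)$ with $k\to\infty$ and $n-k\to\infty$. Let $w$ be the address of $z$, and obtain $w'$ by adding $\xi$ to the digit $w_n$. For $m\leq n$ we have $\pi A^m[w'_{\geq m}]=\pi A^m[w_{\geq m}]+t_n$. Apply Lemma~\ref{lem:states} with $D=D_0\cup(D_0+\xi)$ and $e=4c$. By the pigeonhole principle, there are levels $k\leq m<m+p\leq k+C\leq n$ at which the pair of states $(s(w_{\geq m}),s(w'_{\geq m}))$ repeats. The word $y=w_m\cdots w_{m+p-1}$ thus labels a loop at both states. Passing to a subsequence, we may assume that $y$, the two states, and the residue $m_0$ of $m$ modulo $p$ are the same in all the counterexamples.

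Fix words $v$ and $v'$ that lead to these two states. The sequences $x_j=\pi A^{m_0}[y^jv]$ and $x'_j=\pi A^{m_0}[y^jv']$ are geometric. Along a common residue class of $j$ they give $M$-limits $\omega$ and $\omega'$. Take one of the counterexamples, write $m=m_0+pj_0$, and put $b=\pi A^{m_0}[y^{j_0}]$. For $j\geq j_0$ we have
\[
x_j=\pi A^m[y^{j-j_0}v]+b,\qquad x_j'=\pi A^m[y^{j-j_0}v']+b .
\]
Therefore, for $x\in B_{m+4c}$,
\[
\omega(x-b)=a(\pi A^m[w_{\geq m}]+x),\qquad\omega'(x-b)=a(\pi A^m[w_{\geq m}]+x+t_n).
\]
Since $z+B_{k+3c}\subset\pi A^m[w_{\geq m}]+B_{m+4c}$, the pattern of $Z_{t_n}$ on $z+B_{k+3c}$ occurs in the set $\{\omega\neq\omega'\}$. So for arbitrarily large $k$, this set misses a translate of $B_k$, and it contains two points whose difference is not in $B_{k-1}$. It is thus neither syndetic nor finite. This contradicts Lemma~\ref{lem:transfer}, and proves the claim.

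In the situation of the claim, $Z_{t_n}$ misses $z+(B_{k-1+c}\setminus B_{k-1})$, so $z$ is also $(k-1)$-exposed. By induction,
\begin{equation}\label{eq:cluster}
Z_{t_n}\cap(z+B_{k+3c})\subset z+B_K .
\end{equation}
Now let $n$ be large and $k=n-K$. Call $x\in\Z^d$ \emph{good} if $x+B_{k+c}$ contains a translate of $B_k$ that misses $Z_{t_n}$. The point $\pi A^n[u]$ is good. If $x$ is good, then every point of $Z_{t_n}\cap(x+B_{k+2c})$ is $k$-exposed, so by \eqref{eq:cluster} this intersection lies in one translate of $B_K$. For a neighbour $x'$ of $x$, the set $x'+B_{k+c}$ lies in $x+B_{k+2c}$. It contains two translates of $B_k$ that are too far apart for one translate of $B_K$ to meet both. Hence $x'$ is good. It follows that every point is good, and that every translate of $B_k$ contains at most $|B_K|$ points of $Z_{t_n}$. This proves \eqref{eq:sparse}.

The vectors $\xi\in\Z^r$ with $\delta(\pi A^n\xi)=O(\Delta^{-n})$ form an $A$-invariant subgroup $\Gamma$. We have shown that the vectors $[u]$, $u\in D_0^*$, lie in finitely many cosets of $\Gamma$. They come within bounded distance of every point of $E^+$, so the real span of $\Gamma$ contains $E^+$. By Lemma~\ref{lem:model}(1), $\Gamma\supset q\Z^r$ for some $q\geq1$. Finally, by Lemma~\ref{lem:digits}(1) we can write $\eta=[w]$ over an integer digit set that depends only on $\rho$. Then
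\[
\delta(q\pi A^n\eta)\leq\sum_j\delta(\pi A^{n+j}qw_j)\leq C\sum_j\Delta^{-n-j}=O(\Delta^{-n}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bohr}
Let $\theta=\varphi S$, where $\varphi$ is an integer row vector. There is $\varepsilon>0$ such that the set $\{\theta t:\delta(t)<\varepsilon\}$ is not dense modulo $1$.
\end{lemma}

\begin{proof}
The form $\psi=\theta\pi-\varphi=\varphi(S\pi-I)$ vanishes on $E^+$. For $\eta\in\Z^r$ we thus have $\theta\pi A^n\eta\equiv\psi(A^n\eta^-)$ modulo $1$. By Lemma~\ref{lem:recog}, the numbers $\theta t$ with $\delta(t)<1/|B_{n+e}|$ lie in a bounded number of arcs, whose lengths tend to zero as $n\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We begin with the examples. The one for case (2) is taken from \cite{CS1}.

\begin{lemma}\label{lem:examples}
In each of the cases (1), (2) and (3) of Theorem~\ref{thm:main}, some set is automatic in both $\cN_M$ and $\cN_{M'}$ and is not eventually periodic.
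\end{lemma}

\begin{proof}
In case (1) the systems are equivalent. We take $\{\pi A^n\be_1:n\geq0\}$, which is infinite and has density zero.

In case (2) we may assume that $k=k'=1$. For $z\neq0$, let $\operatorname{val}(z)$ be the greatest $n$ with $z\in M^n\Z^d=M'^n\Z^d$. We have $z\in M^n\Z^d$ if and only if $z$ is the value of a word $0^nu$ with $\pi[u]\in\Z^d$, and similarly for $M'$. So the set of $z\neq0$ with even $\operatorname{val}(z)$ is automatic in both systems. The powers of $M$ have bounded denominators, so every subgroup of finite index contains a whole orbit $\{M^jz:j\geq0\}$ with $z\neq0$. The parity of $\operatorname{val}$ alternates along it, so the set is not eventually periodic.

In case (3), take $\theta\in\Theta(M)\setminus\Q^d$ and put
\[
X=\{z\in\Z^d:\theta z\in[0,\tfrac12)+\Z\}.
\]
On every coset of a subgroup of finite index, $\theta z$ is dense modulo $1$. So $X$ is not eventually periodic. By symmetry it remains to show that $X$ is $\cN_M$-automatic.

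Write $\theta=\varphi S$ with $\varphi$ rational, and put $\psi=\theta\pi-\varphi$. This form is nonzero and vanishes on $E^+$, so $\psi A=\mu\psi$, where $\mu$ is the contracting eigenvalue of $A$. We have $\theta\pi[w]=\varphi[w]+\psi[w]$. An automaton can compute the rational number $\varphi[w]$ modulo $1$, and $\psi[w]$ is bounded. It therefore suffices to compare $\psi[w]$ with finitely many rational numbers. On the rational line $\ker\pi$, the form $\psi=-\varphi$ is rational and nonzero. After changing the first digit by a rational element of this line, we only have to find the sign of $\psi[w]$.

Read $w$ from the least significant digit, and consider $\eta_n=A^{-n}[w_{<n}]$, which satisfies $\eta_{n+1}=A^{-1}(\eta_n+w_n)$. These vectors lie in a fixed lattice, because $\det A=\pm1$, and $\eta_n^+$ is bounded. Moreover
\[
\psi[w]=\mu^n\bigl(\psi(\eta_n)+\psi[w_{\geq n}]\bigr),\qquad|\psi[w_{\geq n}]|\leq C .
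\]
As long as $|\psi(\eta_n)|\leq C$, there are finitely many possibilities for $\eta_n$, and the automaton stores it along with the parity of $n$. As soon as $|\psi(\eta_n)|>C$, the sign of $\psi[w]$ is known.
\end{proof}

\begin{remark}\label{rem:sturm}
Case (3) occurs with independent growth rates. Let $y=2.246\ldots$ be the largest root of $X^3-2X^2-X+1$, and let $y'=y^2/(y-1)=4.048\ldots$. Both are units of $\Z[y]$. The other conjugates of $y$ are $0.554\ldots$ and $-0.801\ldots$, and the corresponding conjugates of $y'$ are $-0.692\ldots$ and $-0.356\ldots$. A relation $y^k=y'^{k'}$ with $k,k'\geq1$ would need $k>k'$ in the first embedding and $k<k'$ in the second, so there is none.

Let $A$ and $A'$ be multiplication by $1/y$ and $1/y'$ in the basis $1,y,y^2$, and let $\pi$ forget the first coordinate. Both matrices have the expanding plane $x_0+x_1y+x_2y^2=0$. We obtain two irreducible Sturmian systems for $\Z^2$, with growth rates $y$ and $y'$, and the set
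\[
\{(m,n)\in\Z^2:my+ny^2\in[0,\tfrac12)+\Z\}
\]
is automatic in both. These systems are close relatives of the substitutions of stepped planes of Arnoux and Ito \cite{AI}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Eventually periodic configurations are automatic in every system, and Lemma~\ref{lem:examples} gives the last statement. Suppose that $a$ is automatic in both systems and is not eventually periodic, and that (1) fails. We show that (2) or (3) holds.

The vectors $t$ for which $Z_t$ is finite, called periods at infinity in \cite{CS1}, form an automatic subgroup of $\Z^d$. If it contained some $q\Z^d$, then $a$ would be constant outside a finite set on each coset of $q\Z^d$, because $d\geq2$. So this subgroup lies in a hyperplane, and it is zero because $\cN$ is irreducible. By Proposition~\ref{prop:synd}, $Z_t$ is syndetic for every $t\neq0$. Thus the assumptions of Section~\ref{sec:almost} hold. Let $q$ be as in Lemma~\ref{lem:almost}.

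\begin{claim}
Each of $M$ and $M'$ is rational or Sturmian, and $\Theta(M)=\Theta(M')$.
\end{claim}

Suppose that $E^-\neq0$, and let $\mu$ be the spectral radius of $A$ on $E^-$. The map $S\pi-I$ has kernel $E^+$. Hence there are a basis vector $\be_i$ and a coordinate form $\varphi$ such that the numbers
\[
\alpha_n=q\,\varphi(S\pi-I)A^n\be_i
\]
satisfy $|\alpha_n|\geq\mu^n/C$ for infinitely many $n$. Also $\alpha_n\to0$. Put $\theta=\varphi S$. For these $n$, consider the vectors $t=jq\pi A^n\be_i$ with $0\leq j\leq1/|\alpha_n|$. The numbers $\theta t\equiv j\alpha_n$ are $|\alpha_n|$-dense modulo $1$, while $\delta(t)=O((\mu\Delta)^{-n})$ by Lemma~\ref{lem:almost} and subadditivity. Lemma~\ref{lem:bohr} now forces $\mu\Delta\leq1$. But $|\det A|\geq1$ is the product of $\Delta$ and the moduli of all the contracting eigenvalues. So there is only one contracting eigenvalue, and $|\det A|=1$. That is, $M$ is Sturmian. The same argument applies to $M'$.

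Next let $\theta'=\varphi'S'$ with $\varphi'$ integral, and suppose that $\theta'\notin\Theta(M)$. Fix $n$ and consider the homomorphism
\[
\Z^r\to E^-\times\R/\Z,\qquad\eta\mapsto(\eta^-,\;q\theta'\pi A^n\eta).
\]
A character that is trivial on its image gives an identity $jq\theta'\pi A^n=\varphi+\psi$, where $j\in\Z$, the form $\varphi$ is integral, and $\psi$ vanishes on $E^+$. Composing with $S$ gives $jq\theta'M^n\in\Theta(M)=\Theta(M)M^n$, so $j=0$. By duality, the closure of the image contains $\{0\}\times\R/\Z$. Thus the numbers $\theta't$, with $t=q\pi A^n\eta$ and $\|\eta^-\|\leq1$, are dense modulo $1$. By Lemma~\ref{lem:almost} these $t$ satisfy $\delta(t)=O(\Delta^{-n})$. For large $n$ this contradicts Lemma~\ref{lem:bohr} for $M'$. Hence $\Theta(M')\subset\Theta(M)$, and the claim follows by symmetry.

If $\Theta(M)\neq\Q^d$, we are in case (3). Otherwise $M$ and $M'$ are rational, $\pi$ and $\pi'$ are invertible, and $\pi A=M\pi$. By Lemma~\ref{lem:almost}, $\delta\leq C\Delta^{-n}$ on the lattice $qM^n\pi\Z^d$. For large $n$, let $m=m(n)$ be greatest with $C\Delta^{-n}<1/|B'_{m+e'}|$, so that $\Delta'^m\asymp\Delta^n$. By Lemma~\ref{lem:recog} for $M'$, this lattice meets a bounded number of cosets of $M'^m\pi'\Z^d$. Hence the matrices $M'^{-m}M^n$ have bounded denominators. Their determinants are bounded, and so take finitely many values. It follows that $\Delta$ and $\Delta'$ have a common power. After replacing $M$ and $M'$ by powers, we have $\Delta=\Delta'$, and the matrices
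\[
R_n=M'^{-n}M^n,\qquad n\geq0,
\]
have determinant $\pm1$ and bounded denominators.

The $R_n$ generate a finitely generated additive group $\mathcal R$, which $\Phi(R)=M'^{-1}RM$ maps into itself. We show that $\Phi$ is an automorphism of $\mathcal R$. For a nonzero algebraic number $\gamma$, let $\nu(\gamma)$ be the geometric mean of the moduli of its conjugates. The function $\nu$ is multiplicative, and it is at least $1$ on nonzero algebraic integers. By irreducibility, $\nu(\lambda)=\Delta^{1/d}$ for every eigenvalue $\lambda$ of $M$.

Let $\kappa$ be an eigenvalue of $M'$, with left eigenvector $\xi$. Some eigenvector $x_\lambda$ of $M$ has $\xi x_\lambda\neq0$. Since $\xi\Phi(R)x_\lambda=(\lambda/\kappa)\,\xi Rx_\lambda$, the number $\lambda/\kappa$ is an eigenvalue of $\Phi$ on $\mathcal R$, and hence an algebraic integer. Thus $\nu(\kappa)\leq\Delta^{1/d}$. The product of the $\nu(\kappa)$, with multiplicities, is $\Delta$, so equality holds for every $\kappa$. The determinant of $\Phi$ on $\mathcal R$ is an integer and a product of numbers $\lambda/\kappa$, so it is $\pm1$.

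Choose $Q\geq1$ so that $Q\mathcal R$ consists of integer matrices. Then $\Phi$ permutes the finite group $\mathcal R/Q\mathcal R$, say with order $k$. For every $n$, the matrix $R_{kn}=\Phi^{kn}(I)$ is therefore integral, with determinant $\pm1$. This says that $M^{kn}\Z^d=M'^{kn}\Z^d$, which is case (2).
\end{proof}

Integer matrices are never Sturmian, and for them case (1) is contained in case (2). This gives the following.

\begin{corollary}\label{cor:matrix}
Let $M$ and $M'$ be expanding integer $d\times d$ matrices, $d\geq2$, and suppose that every power of $M$ has irreducible characteristic polynomial. Some $M$- and $M'$-automatic configuration fails to be eventually periodic if and only if there are $k,k'\geq1$ such that $M^{kn}\Z^d=M'^{k'n}\Z^d$ for all $n\geq0$.
\end{corollary}

We now return to the Gaussian integers. In the next statement, multiplication by $\ii$ is not required to be automatic in $\cN'$. Taking for $\cN'$ a second Gaussian base recovers \cite[Theorem 1]{BFY}.

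\begin{corollary}\label{cor:gauss}
Let $\beta\in\Z[\ii]$, with $|\beta|>1$, not be a root of an integer, and let $a$ be a $\beta$-automatic configuration that is not eventually periodic. Then every numeration system $\cN'$ for $\Z[\ii]$ in which $a$ is automatic is equivalent to base $\beta$. In other words, the structure $(\Z[\ii],+,a)$ has exactly one automatic presentation, up to equivalence.
\end{corollary}

\begin{proof}
Let $M$ be multiplication by $\beta$. No power of $\beta$ is real, so $\cN_M$ is irreducible. Case (3) of Theorem~\ref{thm:main} is excluded, and we show that case (2) implies case (1). After passing to powers, $R_n=M'^{-n}M^n$ lies in $\mathrm{GL}_2(\Z)$ for all $n$. Hence $M^{-n}M'M^n=MR_{n+1}^{-1}R_n$ is an integer matrix. Write $M'z=\gamma z+\gamma'\bar z$, with $\gamma,\gamma'\in\Q(\ii)$. Then
\[
M^{-n}M'M^nz=\gamma z+\gamma'(\bar\beta/\beta)^n\,\bar z .
\]
The number $\bar\beta/\beta$ has modulus one and is not a root of unity, so its powers have unbounded denominators. Therefore $\gamma'=0$. Now $R_1$ is multiplication by $\beta/\gamma$, which must be a unit of $\Z[\ii]$, and so $M^4=M'^4$.
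\end{proof}

Theorem~\ref{thm:main} does not cover two reducible systems. In that case subgroups of lower rank can be automatic in both, and one expects a conclusion in the style of Semenov, as in \cite{CS2} for similarities. Theorem~\ref{thm:class} turns this into a question about two Pisot matrices. It would be interesting to know whether every obstruction to semilinearity comes from one of the three cases of Theorem~\ref{thm:main}, occurring on suitable subquotients of the two models.

\begin{thebibliography}{99}

\bibitem{AI} P.~Arnoux and S.~Ito, Pisot substitutions and Rauzy fractals, \emph{Bull. Belg. Math. Soc. Simon Stevin} 8 (2001), 181--207.

\bibitem{Barany} V.~B\'ar\'any, Invariants of automatic presentations and semi-synchronous transductions, in \emph{STACS 2006}, Lecture Notes in Comput. Sci. 3884, Springer, 2006, 289--300.

\bibitem{Berend} D.~Berend, Multi-invariant sets on tori, \emph{Trans. Amer. Math. Soc.} 280 (1983), 509--532.

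\bibitem{Bes} A.~B\`es, An extension of the Cobham--Sem\"enov theorem, \emph{J. Symbolic Logic} 65 (2000), 201--211.

\bibitem{BG} A.~Blumensath and E.~Gr\"adel, Finite presentations of infinite structures: automata and interpretations, \emph{Theory Comput. Syst.} 37 (2004), 641--674.

\bibitem{Burnett} L.~Burnett, Generalizing Cobham's theorem to $F$-automata, arXiv:2611.36743.

\bibitem{BFY} \'A.~Bustos-Gajardo, R.~Fokkink and R.~Yassawi, Cobham's theorem for the Gaussian integers, arXiv:2510.01440.

\bibitem{CS1} F.~L.~Chiera and T.~Safer, A Cobham theorem for expansive bases in orders of number fields, arXiv:2611.27882.

\bibitem{CS2} F.~L.~Chiera and T.~Safer, Cobham's theorem for expanding similarities, arXiv:2612.36991.

\bibitem{Cobham} A.~Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} 3 (1969), 186--192.

\bibitem{Durand} F.~Durand, Cobham's theorem for substitutions, \emph{J. Eur. Math. Soc.} 13 (2011), 1799--1814.

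\bibitem{Frougny} C.~Frougny, Representations of numbers and finite automata, \emph{Math. Systems Theory} 25 (1992), 37--60.

\bibitem{Furstenberg} H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{HS} G.~Hansel and T.~Safer, Vers un th\'eor\`eme de Cobham pour les entiers de Gauss, \emph{Bull. Belg. Math. Soc. Simon Stevin} 10 (2003), 723--735.

\bibitem{Krebs} T.~J.~P.~Krebs, A more reasonable proof of Cobham's theorem, \emph{Internat. J. Found. Comput. Sci.} 32 (2021), 203--207.

\bibitem{LS} J.-Y.~Lee and B.~Solomyak, Pisot family self-affine tilings, discrete spectrum, and the Meyer property, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 935--959.

\bibitem{Mosse} B.~Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution, \emph{Theoret. Comput. Sci.} 99 (1992), 327--334.

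\bibitem{NS} A.~Nies and P.~Semukhin, Finite automata presentable abelian groups, \emph{Ann. Pure Appl. Logic} 161 (2009), 458--467.

\bibitem{Semenov} A.~L.~Semenov, The Presburger nature of predicates that are regular in two number systems, \emph{Sibirsk. Mat. \v Z.} 18 (1977), 403--418.

\bibitem{Solomyak} B.~Solomyak, Nonperiodicity implies unique composition for self-similar translationally finite tilings, \emph{Discrete Comput. Geom.} 20 (1998), 265--279.

\bibitem{Tsankov} T.~Tsankov, The additive group of the rationals does not have an automatic presentation, \emph{J. Symbolic Logic} 76 (2011), 1341--1351.

\bibitem{vdW} B.~L.~van der Waerden, Beweis einer Baudetschen Vermutung, \emph{Nieuw Arch. Wisk.} 15 (1927), 212--216.

\end{thebibliography}

\end{document}
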